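# A short proof of the Poisson Dixmier–Moeglin equivalence for Poisson–Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and León Sánchez used the model theory of fields with noncommuting derivations to prove that cocommutative affine Poisson–Hopf algebras satisfy the Poisson Dixmier–Moeglin equivalence. We give a short elementary proof over any field of characteristic zero, based on Taylor expansion and Chevalley's lemma on lifting prime ideals. One further computation removes the cocommutativity hypothesis, which answers a question of theirs.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero and algebras are commutative. A *Poisson–Hopf algebra* is a Hopf $k$-algebra $A$ with a Poisson bracket such that, in sumless Sweedler notation,
$$\Delta\{a,b\}=\{a_1,b_1\}\otimes a_2b_2+a_1b_1\otimes\{a_2,b_2\}.\tag{1}$$
A prime Poisson ideal $P$ of $A$ is called

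- *locally closed* if the intersection of the prime Poisson ideals strictly containing $P$ is not $P$;
- *primitive* if $P$ is the largest Poisson ideal contained in some maximal ideal;
- *rational* if the Poisson centre of $\operatorname{Frac}(A/P)$ is algebraic over $k$.

The *Poisson Dixmier–Moeglin equivalence* (PDME) holds for $A$ if these three classes coincide.

**Theorem A** (Launois–León Sánchez [LL, Theorem 1]). *Every finitely generated cocommutative Poisson–Hopf $k$-algebra satisfies the PDME.*

In [LL] the algebra is also assumed to be a domain. We do not need this.

### Previous work

The implications "locally closed $\Rightarrow$ primitive $\Rightarrow$ rational" hold in every finitely generated Poisson algebra (Oh [O], Goodearl [G]). Bell, Launois, León Sánchez and Moosa [BLLM] showed that "rational $\Rightarrow$ locally closed" can fail in every dimension at least four. Goodearl [G] proved the PDME in the presence of suitable torus actions, and Luo, Wang and Wu [LWW] gave topological criteria for it over $\mathbb C$. Bell, León Sánchez and Moosa [BLM] proved the analogous equivalence for Hopf algebras with a single compatible derivation.

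The only earlier proof of Theorem A that I know is the one in [LL], which builds on [BLM]; see [M] for a survey. It passes to the algebraic closure of $k$, uses the classification of commutative affine groups, and shows that the resulting $D$-varieties are compound isotrivial in two steps. It then applies the binding group theorem in the Moosa–Scanlon theory [MS] to show that a certain type is isolated. Quantifier elimination turns this into local closedness.

### What is new

Sections 2–4 give a complete proof of Theorem A, including the two easy implications. It uses no model theory, no Galois or binding groups, no structure theory of algebraic groups and no change of base field. Three textbook facts are quoted.

1. **The Nullstellensatz.**
2. **Chevalley's lemma** [AM, Proposition 5.23]. Let $T\subseteq S$ be domains, with $S$ finitely generated as a $T$-algebra. There is a nonzero $g\in T$ such that every prime of $T$ not containing $g$ is the contraction of a prime of $S$.
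3. **Local finiteness** [W, §3.3]. Every finite subset of a Hopf algebra $A$ lies in a finite-dimensional subspace $W$ with $\Delta W\subseteq W\otimes A$.

The model theory is replaced by Proposition 3, whose idea is as follows. Rationality implies that the formal flow through the generic point is Zariski dense. For a linear system the flow depends algebraically on the initial point, so by Chevalley's lemma density persists on an open set. That open set meets no proper invariant subvariety.

The introduction of [LL] asks whether cocommutativity can be dropped. Section 5, which is not needed for Theorem A, shows that it can. To my knowledge this result is new.

**Theorem B.** *Every finitely generated Poisson–Hopf $k$-algebra satisfies the PDME.*

### Borrowed ideas

From [LL] I keep the idea of replacing the Hamiltonians by better derivations, and the division into two steps. The Taylor map is a noncommuting version of the universal Taylor morphism used by Umemura [U], and Lemma 2 is the classical Wronskian argument. Corollary 4 is close in spirit to André's theorem, proved by differential Galois theory, that solution algebras correspond to quasi-homogeneous varieties [A]. The derivations $\delta_i$ of Section 4 are the dressing vector fields, and the relations in Lemma 6 are those of the Drinfeld double; see [LW]. The linearisation of a matrix Riccati equation in Section 5 is classical. No result from these sources is assumed.

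## 2. The Taylor map

A *$D$-domain* is a $k$-algebra $B$ that is a domain, equipped with $k$-linear derivations $\delta_1,\dots,\delta_n$, where $n\ge1$. The derivations need not commute. A *$D$-ideal*, *$D$-prime* or *$D$-subalgebra* is an ideal, prime ideal or subalgebra stable under every $\delta_i$. The *constants* are the elements of $\operatorname{Frac}B$ killed by every $\delta_i$, and $B$ is *rational* if all constants are algebraic over $k$. A *word* is a composite of the $\delta_i$, possibly empty.

Extend the list of derivations periodically by $\delta_{i+n}=\delta_i$. For a finitely supported sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of nonnegative integers, put
$$\delta^\alpha=\delta_1^{\alpha_1}\delta_2^{\alpha_2}\cdots,\qquad t^\alpha=t_1^{\alpha_1}t_2^{\alpha_2}\cdots,\qquad \alpha!=\alpha_1!\,\alpha_2!\cdots.$$
By periodicity, every word equals some $\delta^\alpha$.

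Let $B[[t]]$ be the ring of all formal sums $\sum_\alpha b_\alpha t^\alpha$ with $b_\alpha\in B$. It contains $B$ in degree zero. It is a domain, since two nonzero series stay nonzero on setting $t_j=0$ for all sufficiently large $j$. By the Leibniz rule,
$$\rho:B\to B[[t]],\qquad \rho(b)=\sum_\alpha\delta^\alpha(b)\,\frac{t^\alpha}{\alpha!}$$
is a homomorphism of $k$-algebras.

We first recover the two known implications.

**Lemma 1.** *For a finitely generated $D$-domain $B$, each of the following conditions implies the next.*

- (a) *Some nonzero $f\in B$ lies in every nonzero $D$-prime.*
- (b) *Some maximal ideal $\mathfrak m$ contains no nonzero $D$-ideal.*
- (c) *$B$ is rational.*

*Proof.* For a maximal ideal $\mathfrak m$, let $\bar\rho:B\to(B/\mathfrak m)[[t]]$ be the reduction of $\rho$. Its kernel is prime. It consists of those $b$ with $\theta(b)\in\mathfrak m$ for all words $\theta$, so it is the largest $D$-ideal in $\mathfrak m$.

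Given (a), the Nullstellensatz provides $\mathfrak m$ with $f\notin\mathfrak m$. Then $\ker\bar\rho=0$, which is (b).

Given (b), $\bar\rho$ extends to a $k$-embedding of fraction fields. Let $c=a/b$ be a constant, with $a,b\in B$. For every word $\theta$ we have $\theta(a)=c\,\theta(b)$, and hence $\theta(b)\rho(a)=\theta(a)\rho(b)$. Choosing $\theta$ with $\theta(b)\notin\mathfrak m$ gives $\bar\rho(c)\in B/\mathfrak m$. This field is finite over $k$, so $c$ is algebraic over $k$. ∎

**Lemma 2.** *Let $B$ be a rational $D$-domain. If $u_1,\dots,u_d\in B$ are algebraically independent over $k$, then $\rho(u_1),\dots,\rho(u_d)$ are algebraically independent over $B$.*

*Proof.* Otherwise there is a nontrivial relation $\sum_j c_j\rho(m_j)=0$, where $c_j\in\operatorname{Frac}B$ and the $m_j$ are distinct monomials in the $u_i$. Take one with fewest terms, scaled so that $c_1=1$. Comparing coefficients, the relation says that
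$$\sum_j c_j\,\theta(m_j)=0\quad\text{for every word }\theta.$$
Apply $\delta_i$ and subtract the equation for the word $\delta_i\theta$. This gives $\sum_j\delta_i(c_j)\,\theta(m_j)=0$ for every $\theta$. The new relation is shorter, so it is trivial. Thus the $c_j$ are constants, and hence algebraic over $k$.

The empty word gives $\sum_j c_jm_j=0$. This is impossible, because the $u_i$ remain algebraically independent over an algebraic extension of $k$. ∎

## 3. The key step

Theorem A needs only the case $e=1$ of the following proposition.

**Proposition 3.** *Let $B$ be a rational $D$-domain of finite transcendence degree over $k$, and let $K$ be a field with $k\subseteq K\subseteq B$. Let $\Lambda$ be the subring of $B[[t]]$ generated by $B$ and $K[[t]]$. Suppose that $\rho(B)\subseteq\Lambda[e^{-1}]$ for some $e\in\Lambda$ with constant term $1$. Then some nonzero $f\in B$ lies in every nonzero $D$-prime of $B$.*

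*Proof.* Choose a transcendence basis $u=(u_1,\dots,u_d)$ of $\operatorname{Frac}B$ over $k$ inside $B$, and put $w_i=\rho(u_i)$. By Lemma 2, $B[w]$ is a polynomial ring over $B$.

Choose a finitely generated $K$-subalgebra $L\subseteq K[[t]]$ such that $e\in BL$ and all the $w_i$ lie in
$$S=BL[e^{-1}]\subseteq B[[t]].$$
Chevalley's lemma for $B[w]\subseteq S$ gives a nonzero polynomial $g\in B[w]$. Let $f\in B$ be any nonzero coefficient of $g$.

Suppose that $Q$ is a nonzero $D$-prime with $f\notin Q$. The prime $Q[w]$ of $B[w]$ does not contain $g$, so it is contracted from $S$. Therefore
$$QS\cap B[w]=Q[w].\tag{2}$$

A nonzero element of $Q$ satisfies a polynomial equation over $k[u]$ with nonzero constant term. So $Q$ contains $p(u)$ for some nonzero polynomial $p$ over $k$. Since $Q$ is a $D$-ideal, all coefficients of the series $p(w)=\rho(p(u))$ lie in $Q$.

Extend a $K$-basis of $Q$ to a $K$-basis $(b_j)$ of $B$. For large $N$, we can write $e^Np(w)$ as a finite sum $\sum_j b_j\ell_j$ with $\ell_j\in L$. All coefficients of this series lie in $Q$, and those of $\ell_j$ lie in $K$. Hence $\ell_j=0$ whenever $b_j\notin Q$, and so $p(w)\in QS$.

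By (2), the coefficients of $p$ lie in $Q\cap k=0$, a contradiction. ∎

**Corollary 4.** *Let $B=k[v_1,\dots,v_m]$ be a rational $D$-domain. Let $R$ be a $D$-subalgebra such that $\delta_i(v_j)\in Rv_1+\dots+Rv_m$ for all $i,j$. Then some nonzero $f\in B$ lies in every nonzero $D$-prime $Q$ of $B$ with $Q\cap R=0$.*

*Proof.* Put $K=\operatorname{Frac}R$, and let $B'=K[v_1,\dots,v_m]$ be the localisation of $B$ at $R\setminus\{0\}$. Both $K$ and $\sum_lKv_l$ are stable under all words, so
$$\rho(K)\subseteq K[[t]],\qquad \rho(v_j)\in\sum_l v_l\,K[[t]].$$
Thus Proposition 3 applies to $B'$ with $e=1$. After clearing a denominator, we may take the resulting $f$ in $B$. For $Q$ as in the statement, $QB'$ is a nonzero $D$-prime of $B'$, so $f\in QB'\cap B=Q$. ∎

## 4. Proof of Theorem A

Let $A$ be a finitely generated Poisson–Hopf algebra, not yet assumed cocommutative, with counit $\varepsilon$ and antipode $\sigma$.

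Call a linear map $\eta$ from $A$ to a vector space an *$\varepsilon$-derivation* if $\eta(ab)=\varepsilon(a)\eta(b)+\varepsilon(b)\eta(a)$. Equivalently, $\eta$ factors through the finite-dimensional space $A/(k+(\ker\varepsilon)^2)$. Let $\xi_1,\dots,\xi_n$ be a basis of the $k$-valued $\varepsilon$-derivations, and put
$$X_i(a)=a_1\,\xi_i(a_2).$$
These are the usual left-invariant derivations of $A$. They have the following standard property.

> **(F)** Every $k$-derivation $\partial$ from $A$ to an $A$-module $M$ has the form $\partial(a)=\sum_iX_i(a)\,m_i$ for unique $m_i\in M$.

Indeed, the formulas $\eta(a)=\sigma(a_1)\partial(a_2)$ and $\partial(a)=a_1\eta(a_2)$ are inverse bijections between derivations and $\varepsilon$-derivations into $M$. Each such $\eta$ is uniquely of the form $\sum_i\xi_i(\cdot)\,m_i$.

Write $H_a=\{a,-\}$. Apply (F) to the derivation $a\mapsto H_a$, with $M$ the $A$-span of all the $H_a$. Then apply it to each of the resulting derivations $\delta_i\in M$. We obtain
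$$H_a=\sum_iX_i(a)\,\delta_i,\qquad \delta_i=\sum_j\pi_{ij}X_j\quad(\pi_{ij}\in A).\tag{3}$$
In particular, the $\delta_i$ and the $H_a$ span the same $A$-module. If $n=0$, the bracket vanishes and the PDME is the Nullstellensatz, so assume $n\ge1$.

**Lemma 5.** *There are scalars $\gamma_{ij}^l\in k$ such that, for all $a,b\in A$,*
$$X_l\{a,b\}-\{X_la,b\}-\{a,X_lb\}=\sum_{i,j}\gamma^l_{ij}\,X_i(a)X_j(b).\tag{4}$$

*Proof.* Applying $\varepsilon\otimes\varepsilon$ to (1) gives $\varepsilon\{a,b\}=2\varepsilon\{a,b\}$, so $\varepsilon\{a,b\}=0$. Hence $\xi_l\{a,b\}$ is an $\varepsilon$-derivation in each argument, and so equals $\sum_{i,j}\gamma_{ij}^l\,\xi_i(a)\xi_j(b)$ for some scalars $\gamma^l_{ij}$. Now apply $\mathrm{id}\otimes\xi_l$ to (1). ∎

**Proof of Theorem A.** Let $P$ be a prime Poisson ideal, and make $B=A/P$ a $D$-domain using the $\delta_i$. Its $D$-ideals are its Poisson ideals, and its constants form the Poisson centre of $\operatorname{Frac}B$. So $P$ is locally closed, primitive or rational exactly when $B$ satisfies (a), (b) or (c) of Lemma 1, respectively.

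It remains to prove (c) $\Rightarrow$ (a). Assume that $B$ is rational, and let $R\subseteq B$ be the subalgebra generated by the images of the $\pi_{ij}$.

*Step 1: $R$ is a $D$-subalgebra, and some nonzero $f_1\in R$ lies in every nonzero $D$-prime of $R$.*

We have $X_lX_s(a)=a_1\xi_l(a_2)\xi_s(a_3)$, so by cocommutativity the $X_i$ commute. By (3), the left side of (4) is then $\sum_{i,j}X_l(\pi_{ij})X_i(a)X_j(b)$. The uniqueness in (F), used in each argument, gives $X_l(\pi_{ij})=\gamma^l_{ij}$. Therefore
$$\delta_r(\pi_{ij})=\sum_l\gamma_{ij}^l\,\pi_{rl}.$$
So $R$ is a $D$-subalgebra. It is rational because $\operatorname{Frac}R\subseteq\operatorname{Frac}B$. Apply Corollary 4 to the pair $k\subseteq R$.

*Step 2: some nonzero $f_2\in B$ lies in every nonzero $D$-prime $Q$ of $B$ with $Q\cap R=0$.*

By local finiteness, $A$ is generated by a finite-dimensional subspace $W$ with $\Delta W\subseteq W\otimes A$. Then $X_jW\subseteq W$, so $\delta_iW\subseteq\sum_j\pi_{ij}W$. Apply Corollary 4 to the pair $R\subseteq B$, taking as generators the images of a basis of $W$.

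Finally, let $Q$ be any nonzero $D$-prime of $B$. If $Q\cap R\neq0$ then $f_1\in Q$, and otherwise $f_2\in Q$. So the nonzero element $f_1f_2$ lies in every such $Q$, which is (a). ∎

## 5. Removing cocommutativity

Cocommutativity was used only in Step 1. In general the $\pi_{ij}$ satisfy Riccati equations in place of linear ones, and the denominator $e$ in Proposition 3 takes care of these.

Keep the notation of Section 4, with $A$ any finitely generated Poisson–Hopf algebra. The formula $X_lX_s(a)=a_1\xi_l(a_2)\xi_s(a_3)$ shows that the $\varepsilon$-derivation corresponding to $[X_l,X_s]$ is $k$-valued. Hence
$$[X_l,X_s]=\sum_rc^r_{ls}X_r\quad\text{with }c^r_{ls}\in k.$$
Put $\pi=(\pi_{ij})$, and define $\Gamma_r,N_r\in M_n(k)$ by $(\Gamma_r)_{il}=\gamma_{ri}^l$ and $(N_r)_{ls}=c_{ls}^r$.

**Lemma 6.** *We have*
$$[X_l,\delta_r]=\sum_j\gamma^l_{rj}X_j-\sum_sc^r_{ls}\delta_s,\qquad[\delta_r,\delta_i]=\sum_l\gamma_{ri}^l\,\delta_l,\tag{5}$$
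*and consequently*
$$\delta_r(\pi)=\Gamma_r\pi+\pi\Gamma_r^{\mathsf T}-\pi N_r\pi.\tag{6}$$

*Proof.* Identity (4) says that $[X_l,H_a]-H_{X_la}=\sum_{r,j}\gamma_{rj}^lX_r(a)X_j$. On the other hand, (3) gives
$$[X_l,H_a]-H_{X_la}=\sum_rX_r(a)\Big([X_l,\delta_r]+\sum_sc_{ls}^r\delta_s\Big).$$
The uniqueness in (F) yields the first relation in (5).

Next, (3) gives
$$[H_a,H_b]=\sum_l\big(\{X_la,b\}+\{a,X_lb\}\big)\delta_l+\sum_{r,i}X_r(a)X_i(b)\,[\delta_r,\delta_i].$$
By the Jacobi identity, this equals $H_{\{a,b\}}=\sum_lX_l(\{a,b\})\,\delta_l$. Using (4), we get
$$\sum_{r,i}X_r(a)X_i(b)\Big([\delta_r,\delta_i]-\sum_l\gamma^l_{ri}\delta_l\Big)=0.$$
The uniqueness in (F), used twice, yields the second relation.

Finally, bracketing $\delta_r$ with $\delta_i=\sum_j\pi_{ij}X_j$ gives
$$[\delta_r,\delta_i]=\sum_j\delta_r(\pi_{ij})X_j-\sum_l\pi_{il}\,[X_l,\delta_r].$$
Substitute (5) and (3), and compare coefficients of $X_j$. This gives (6). ∎

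**Proof of Theorem B.** Let $R\subseteq B$ be as in the proof of Theorem A, with $B$ rational. Only Step 1 needs a new argument. By (6), $R$ is a $D$-subalgebra, and it is rational as before.

Regard $\pi$ as a matrix over $R$, and put
$$\Pi=\begin{pmatrix}\pi\\ I\end{pmatrix},\qquad E_r=\begin{pmatrix}\Gamma_r&0\\ N_r&-\Gamma_r^{\mathsf T}\end{pmatrix}\in M_{2n}(k),\qquad F_r=\Gamma_r^{\mathsf T}-N_r\pi\in M_n(R).$$
Then (6) reads $\delta_r(\Pi)=E_r\Pi+\Pi F_r$. For $U\in M_{2n}(k)$ and $V\in M_n(R)$, define $\delta_r'U=UE_r$ and $\delta_r''V=\delta_r(V)+F_rV$. Then
$$\delta_r(U\Pi V)=(\delta'_rU)\,\Pi\,V+U\,\Pi\,(\delta_r''V).$$
Iterating this Leibniz rule, with periodic indices as in Section 2, gives $\rho(\Pi)=\Phi\,\Pi\,\Psi$, where
$$\Phi=\sum_\alpha(\delta')^\alpha(I)\frac{t^\alpha}{\alpha!}\in M_{2n}(k[[t]]),\qquad\Psi=\sum_\alpha(\delta'')^\alpha(I)\frac{t^\alpha}{\alpha!}\in M_n(R[[t]]).$$

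Let $Y$ and $Z$ be the upper and lower $n\times n$ blocks of $\Phi\Pi$. Their entries lie in the subring $\Lambda$ generated by $R$ and $k[[t]]$, and $Z$ has constant term $I$. The two blocks of $\rho(\Pi)=\Phi\Pi\Psi$ say that $\rho(\pi)=Y\Psi$ and $I=Z\Psi$. Hence
$$\rho(\pi)=YZ^{-1}.$$
It follows that $\rho(R)\subseteq\Lambda[e^{-1}]$, where $e=\det Z$ has constant term $1$. Proposition 3, applied to $R$ with $K=k$, gives Step 1. The rest of the proof of Theorem A applies unchanged. ∎
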